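# Counting Permutation Patterns and Their Linear Combinations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The occurrences of a pattern $\pi$ in a permutation of length $n$ can be counted in time $O(n^{t+1})$, where $t$ is the treewidth of the incidence graph of $\pi$. Hardness was known only for special families of patterns. We show that treewidth governs all families. Counting is $\#\mathrm{W}[1]$-hard for every recursively enumerable set of patterns of unbounded treewidth, and under the Exponential Time Hypothesis (ETH) every single pattern of large treewidth $t$ requires the exponent $t/\operatorname{polylog}t$.

Following the approach of Dell, Roth, and Wellnitz to existential queries, we derive these results from a theorem on linear combinations. Every linear combination of pattern counts is equivalent, up to polylogarithmic factors, to counting the solutions of an explicit finite set of join queries. It follows that each such combination is either computable in near-linear time or at least as hard as counting 4-cycles in sparse graphs. We also count all patterns of length five in time $\tilde O(n^{5/3})$.

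## 1 Introduction

An *occurrence* of a permutation $\pi$ of length $k$, the *pattern*, in a permutation $\tau$ of length $n$ is a set of $k$ entries of $\tau$ that have the same relative order as the entries of $\pi$. We write $\#\pi(\tau)$ for the number of occurrences. A *statistic* is a finite linear combination

$$f=\sum_\pi c_\pi\cdot\#\pi$$

with rational coefficients. Up to normalization, many rank correlation measures are of this form. Kendall's coefficient is $\#12-\#21$, and the Bergsma–Dassios independence statistic combines patterns of length four.

If both $\pi$ and $\tau$ are unrestricted inputs, then counting is $\#\mathrm P$-complete [7]. Patterns in applications are short, so we take two finer viewpoints. In *data complexity*, the statistic is fixed and we ask for the best exponent of $n$. In *parameterized complexity*, the pattern comes from a fixed set $\Pi$ and its length is the parameter.

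### 1.1 Context and Previous Work

Draw $\pi$ as the point set $\{(i,\pi(i))\}$. Its *incidence graph* $\mathsf{Inc}(\pi)$ joins two points if they are consecutive from left to right or from bottom to top. The *treewidth of $\pi$* is the treewidth of this graph. Ahal and Rabinovich [2] used this parameter for pattern matching, and Berendsohn, Kozma, and Marx [6] count occurrences in time $O(n^{t+1})$ for treewidth $t$.

Deciding whether a pattern occurs is fixed-parameter tractable regardless of treewidth [19]. Counting is harder: under ETH, no algorithm for all patterns runs in time $g(k)n^{o(k/\log k)}$ [6]. Jelínek, Opler, and Pekárek [20] studied which hereditary classes of patterns are hard. They excluded the exponent $o(\sqrt k)$ for classes with their *long path property* and $o(k/\log^2k)$ for classes with their *deep tree property*. These reductions build a suitable pattern inside the class. They leave open whether large treewidth alone forces hardness.

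A second line of work concerns short patterns. Even-Zohar and Leng [17] introduced *corner trees*, which evaluate many statistics in near-linear time, including eight of the patterns of length four. Dudek and Gawrychowski [16] proved that counting any of the other sixteen is equivalent to counting 4-cycles in sparse graphs. To our knowledge, the near-linear statistics have not been characterized beyond length four. For length five, corner trees with at most five vertices are reported to span 100 of the 120 dimensions [17, 15]. Diehl and Verri [15] reach further dimensions in time $\tilde O(n^{5/3})$. The best bound we know for all 120 patterns is $\tilde O(n^{7/4})$, due to Beniamini and Lavee [5].

### 1.2 Our contributions

**Parameterized Complexity.** We classify all sets of patterns, hereditary or not.

**Theorem 1.** *Let $\Pi$ be a recursively enumerable set of patterns. The problem of computing $\#\pi(\tau)$ for given $\pi\in\Pi$ and $\tau$, parameterized by $|\pi|$, is*

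1. *solvable in polynomial time if the treewidth of $\Pi$ is bounded, and*
2. *$\#\mathrm{W}[1]$-equivalent otherwise.*

The first item is the known algorithm [6]. The second is our contribution.

**Data Complexity.** The exponent $t+1$ is nearly optimal for each individual pattern.

**Theorem 2.** *Assume ETH. There are constants $C$ and $t_0$ such that, for every pattern $\pi$ of treewidth $t\ge t_0$, the function $\#\pi$ cannot be computed in time $O(n^{t/(\log t)^C})$.*

The bounds in [6, 20] lose smaller logarithmic factors, but they apply only to specially constructed patterns. For arbitrary statistics, we express the exponent exactly in terms of join queries, which involve no order.

**Theorem 3.** *For every statistic $f$ one can compute a finite set of join queries with the following property. For every $c\ge1$, the statistic $f$ is computable in time $\tilde O(n^c)$ if and only if the solutions of each of these queries can be counted in time $\tilde O(n^c)$ on inputs with $n$ tuples.*

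This yields a dichotomy for near-linear time.

**Theorem 4.** *Every statistic $f$ falls into one of the following cases, and the case can be computed from $f$.*

1. *$f$ is computable in time $\tilde O(n)$.*
2. *The triangles and the 4-cycles of a graph with $m$ edges can be counted with $O(1)$ evaluations of $f$ on permutations of length $O(m)$ and $\tilde O(m)$ additional time.*

*A single pattern falls into the first case precisely if it has length at most three, or arises from a monotone pattern by optionally swapping the first two entries and optionally swapping the last two.*

Thus, unless triangles can be counted in near-linear time, exactly eight patterns of each length $k\ge4$ can be counted in near-linear time. The equivalence also gives new algorithms.

**Theorem 5.** *Every pattern of length five can be counted in time $\tilde O(n^{5/3})$. Among the linear combinations of these 120 patterns, a subspace of dimension at least 102 is computable in time $\tilde O(n)$.*

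### 1.3 Techniques and Overview

**Linear combinations.** Dell, Roth, and Wellnitz [14] write a counting problem as a linear combination of conjunctive queries. They use that the combination is exactly as hard as the hardest query in its support, and they prove queries hard through color-prescribed homomorphisms and graph minors. This *complexity monotonicity* goes back to Chen and Mengel [9] and to Curticapean, Dell, and Marx [11]. We carry the plan over to permutations, including the step of cloning and interpolating.

**Brackets.** In [14], the constituents are separated by tensor products, which do not preserve linear orders. In Section 3 we instead index constituents by iterated commutators and separate them by alternating sums. The Baker–Campbell–Hausdorff formula shows that no further constituents are needed. The closest precedents are the reductions for length four in [16], and the equivalence between intersection joins and equality joins of Abo Khamis, Chichirim, Kormpa, and Olteanu [1]. Both use binary decompositions of the coordinates, as we do. Section 4 derives Theorems 4 and 5.

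**Minor theory.** Coefficients can cancel even for a single pattern. In Section 5 we show that sufficiently sparse subgraphs of $\mathsf{Inc}(\pi)$ give constituents with coefficient one. We find such subgraphs with the Excluded-Grid Theorem and with treewidth sparsifiers.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, and $\tilde O$ hides polylogarithmic factors. Running times refer to the word RAM. Hidden constants may depend on the fixed statistic, and they do so computably in all our reductions. A parameterized problem is *$\#\mathrm{W}[1]$-equivalent* if it is interreducible with counting $k$-cliques under parameterized Turing reductions.

**Point sets.** We identify a permutation with any planar point set in general position that has the same horizontal and vertical orders. An *$x$-interval* is a set of points that are consecutive from left to right, and a *$y$-interval* is defined likewise from bottom to top. The set $P[z]$ arises from $P$ by replacing each point with $z$ very close clones that form an increasing run. For a tuple $p$ of points, $\mathsf{pat}(p)$ is the pattern they form, where a point listed $m$ times is replaced with an increasing run of $m$ clones.

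**Color-prescribed homomorphisms.** A *$\Gamma$-colored graph* is a graph $G$ with a homomorphism to $\Gamma$. As in [14], $\#\mathsf{cp}\text{-}\mathsf{Hom}(\Gamma\to G)$ counts the homomorphisms that send each $u\in V(\Gamma)$ to a vertex of color $u$. We use the following known results.

**Theorem 6.**

1. *For every recursively enumerable class of graphs $\Gamma$ of unbounded treewidth, computing $\#\mathsf{cp}\text{-}\mathsf{Hom}(\Gamma\to G)$ with parameter $|V(\Gamma)|$ is $\#\mathrm{W}[1]$-hard* [13, 12].
2. *Under ETH there is $\alpha>0$ such that, for every fixed graph $\Gamma$ of treewidth $w\ge2$, one cannot decide whether this number is positive in time $O(|V(G)|^{\alpha w/\log w})$* [10, building on 22].

**Graph minors.** A graph is *subcubic* if its degrees are at most three. Its *branch vertices* are those of degree three.

**Theorem 7.**

1. *For every subcubic planar graph $W$, all graphs of sufficiently large treewidth contain a subdivision of $W$* [24].
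2. *Every graph of treewidth $t\ge2$ has a subcubic subgraph of treewidth $\Omega(t/\operatorname{polylog}t)$ with $O(t^4\operatorname{polylog}t)$ branch vertices* [8].

## 3 Linear combinations of patterns

### 3.1 A Homogeneous Basis and Colorful Counting

For a pattern $\pi$ of length $k$, let

$$h_\pi(P)=\frac1{k!}\,\#\{p\in P^k:\mathsf{pat}(p)=\pi\}.$$

Grouping tuples by their sets of distinct points shows that $h_\pi$ equals $\#\pi$ plus a combination of counts of proper subpatterns of $\pi$. By triangularity, every statistic has a unique and computable expansion

$$f=\sum_\pi\lambda_\pi h_\pi.$$

If $f=\#\pi$, then $\lambda_\pi=1$, and every other $\sigma$ with $\lambda_\sigma\ne0$ is a proper subpattern of $\pi$.

For disjoint point sets $P_1,\dots,P_k$ whose union is in general position, define the *colorful count*

$$C_k(P_1,\dots,P_k)=\sum_{p\in P_1\times\dots\times P_k}\lambda_{\mathsf{pat}(p)}.$$

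**Lemma 8.** *Let all patterns in $f$ have length at most $K$. Then $f$ can be computed from one evaluation of each of $C_1,\dots,C_K$, and each $C_k$ can be computed from $O(1)$ evaluations of $f$. All instances have linear size.*

*Proof.* Let $f_k=\sum_{|\pi|=k}\lambda_\pi h_\pi$. If $P_i$ consists of the $i$-th clones in $P[k]$, then $f_k(P)=C_k(P_1,\dots,P_k)/k!$. This proves the first claim.

A tuple of points of $P[z]$ has the same pattern as its projection to $P$. Hence $f(P[z])=\sum_kz^kf_k(P)$, and interpolation from $z=1,\dots,K$ yields every $f_k(P)$. Inclusion–exclusion then retains the $k$-tuples that use all $k$ colors:

$$C_k(P_1,\dots,P_k)=\sum_{I\subseteq[k]}(-1)^{k-|I|}f_k\Big(\bigcup_{i\in I}P_i\Big).\qquad\blacksquare$$

### 3.2 Brackets and Their Join Queries

**Definition 9.** A *bracket* on a nonempty set $B\subseteq[k]$ of *letters* is a rooted binary tree with ordered children whose leaves are the elements of $B$. We write $[S,T]$ for the bracket with subtrees $S$ and $T$. A *node* always means an inner node, and $L(u)$ is the set of letters below the node $u$. A *forest* on $[k]$ is a sequence of brackets whose letter sets partition $[k]$.

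For a set $\Phi$ of nodes of a forest $X$, the *layout* $X^\Phi$ is the word obtained by swapping the children of each node in $\Phi$ and reading all leaves from left to right. The *expansion* of $X$ is the formal sum

$$\langle X\rangle=\sum_\Phi(-1)^{|\Phi|}X^\Phi.$$

Equivalently, one reads $[S,T]$ as $ST-TS$ and multiplies the brackets of $X$. Distinct sets $\Phi$ give distinct layouts. The letters of any subtree are contiguous in every layout, and each bracket of the sequence $X$ always occupies the same positions.

Let $v,w$ be words that list $[k]$. Put $\lambda(v,w)=\lambda_\sigma$, where $\sigma$ is the pattern of $k$ points with horizontal order $v$ and vertical order $w$. Extend $\lambda$ bilinearly, and abbreviate $\lambda(X,Y)=\lambda(\langle X\rangle,\langle Y\rangle)$.

**Definition 10.** Let $X,Y$ be forests on $[k]$, with their node sets regarded as disjoint. An instance of $\#\mathsf{Join}(X,Y)$ consists of lists $R_1,\dots,R_k$, with repetitions allowed. Each entry $r\in R_i$ assigns an integer $r(u)$ to every node $u$ with $i\in L(u)$. A *solution* is a choice of one entry from each list such that any two agree on their common nodes. The task is to count the solutions, and the *size* is the total number of entries.

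The *support* $\mathsf{supp}(f)$ is the finite set of all pairs $(X,Y)$, over all $k$, with $\lambda(X,Y)\ne0$.

For example, $X=([1,2],[3,4])$ and $Y=([1,3],[2,4])$ give four binary relations on four nodes, arranged in a 4-cycle.

### 3.3 Complexity monotonicity

We first isolate one member of the support.

**Lemma 11.** *If $\lambda(X,Y)\ne0$, then an instance of $\#\mathsf{Join}(X,Y)$ of size $n$ can be solved with $O(1)$ evaluations of $C_k$ on $n$ points and $\tilde O(n)$ additional time.*

*Proof.* Give each entry $r$ a distinct identifier $\mathrm{id}(r)$. Let $\Phi$ be a set of nodes of $X$. Suppose that the letter $i$ lies in the $j$-th bracket of $X$ and has ancestors $u_1,\dots,u_d$, starting at the root. Give $r\in R_i$ the key

$$\big(j,\ r(u_1),b_1,\ \dots,\ r(u_d),b_d,\ \mathrm{id}(r)\big),$$

where $b_s=0$ if $i$ lies below the left child of $u_s$ after the swaps in $\Phi$, and $b_s=1$ otherwise. Keys for different letters of one bracket differ at the latest in the bit of their lowest common ancestor. Let the $x$-coordinate of $r$ be the lexicographic rank of its key. Define $y$-coordinates in the same way from a set $\Psi$ of nodes of $Y$. This turns $R_i$ into a point set $P_i^{\Phi,\Psi}$. We claim that

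$$\sum_{\Phi,\Psi}(-1)^{|\Phi|+|\Psi|}\,C_k\big(P_1^{\Phi,\Psi},\dots,P_k^{\Phi,\Psi}\big)=\lambda(X,Y)\cdot\#\{\text{solutions}\}.$$

Fix a choice $(r_1,\dots,r_k)$. If it is a solution, then each comparison of its keys is decided by the bracket index or by the bit of the lowest common ancestor. Its points therefore have the orders $X^\Phi$ and $Y^\Psi$, and it contributes $\lambda(X,Y)$.

Otherwise, call a node $u$ *bad* if the entries $r_i$ with $i\in L(u)$ disagree on $u$ or on an ancestor of $u$. A bad node exists, say in $X$. Choose one, $u$, with no bad child. The entries below either child of $u$ then agree among themselves on $u$ and its ancestors, while the two groups disagree with each other.

Adding $u$ to $\Phi$ or removing it changes only the bit of $u$, and only in the keys below $u$. This affects no comparison among $r_1,\dots,r_k$:

- Two keys below the same child have equal bits at $u$, both before and after the change.
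- Two keys below different children differ in a value that precedes this bit.
- A key below $u$ and a key not below $u$ differ in the bracket index, or no later than at the bit of a proper ancestor of $u$.

The contributions of this choice thus cancel in pairs. This proves the claim, and we divide by $\lambda(X,Y)$. ∎

For the converse, we express the order of $k$ numbers through equalities of prefixes. For distinct strings $x_1,\dots,x_k\in\{0,1\}^\ell$, let $\mathsf{ord}(x)$ be the word that lists $[k]$ by increasing $x_i$. An *$X$-test* is a conjunction of conditions of two kinds:

- for every node $u$ of $X$, one condition stating that the strings $x_i$ with $i\in L(u)$ share their first $\delta(u)$ bits, for some number $\delta(u)$;
- any number of conditions that each prescribe one bit of one string.

We identify a test with its indicator function.

**Lemma 12.** *For fixed $k$, one can compute in time polynomial in $\ell$ a list of $O(\ell^{k-1})$ triples $(c,X,\chi)$, where $c\in\mathbb Q$, $X$ is a forest on $[k]$, and $\chi$ is an $X$-test, such that for all distinct $x_1,\dots,x_k\in\{0,1\}^\ell$,*

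$$\mathsf{ord}(x)=\sum_{(c,X,\chi)}c\cdot\chi(x)\cdot\langle X\rangle.$$

*Proof.* Consider the $\mathbb Q$-algebra spanned by the words over $[k]$ without repeated letters. The product of two words is their concatenation, or zero if a letter repeats. Write $a_i$ for the one-letter word $i$. Any product of $k+1$ elements without constant term vanishes, so $\exp$ and $\log$ are finite sums. For such elements, the Baker–Campbell–Hausdorff formula [23] states that

$$\log(e^{A_0}e^{A_1})=A_0+A_1+\sum_{M,\varepsilon}c_{M,\varepsilon}\,M(A_{\varepsilon_1},\dots,A_{\varepsilon_m}).$$

Here $M$ ranges over iterated commutators with $m$ arguments, $2\le m\le k$, the vector $\varepsilon$ ranges over $\{0,1\}^m$, and the $c_{M,\varepsilon}$ are computable rational constants.

Write $s\sqsubseteq t$ if $s$ is a prefix of $t$. For a binary string $s$ of length at most $\ell$, let $g_s$ be the product of the factors $1+a_i$ with $s\sqsubseteq x_i$, taken by increasing $x_i$. Let $Z_s=\log g_s$. If $|s|=\ell$, then $Z_s$ is $a_i$ when $s=x_i$, and zero when $s$ is none of the $x_i$. If $|s|<\ell$, then $g_s=g_{s0}g_{s1}$. Applying the formula repeatedly to its two linear terms gives

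$$Z_s=\sum_{i:\,s\sqsubseteq x_i}a_i+\sum_{t\sqsupseteq s,\ |t|<\ell}\ \sum_{M,\varepsilon}c_{M,\varepsilon}\,M(Z_{t\varepsilon_1},\dots,Z_{t\varepsilon_m}).\tag{1}$$

For nonempty $B\subseteq[k]$ and $0\le d\le\ell$, define $W_{B,d}$ recursively. Let $W_{\{i\},d}=a_i$. For $|B|\ge2$, let

$$W_{B,d}=\sum_{e=d}^{\ell-1}\ \sum_{M,\varepsilon}\ \sum_{(B_1,\dots,B_m)}c_{M,\varepsilon}\cdot\theta(x)\cdot M(W_{B_1,e+1},\dots,W_{B_m,e+1}).\tag{2}$$

The last sum ranges over ordered partitions of $B$ into nonempty sets. The factor $\theta(x)$ indicates that the strings $x_i$ with $i\in B$ share their first $e$ bits, and that bit $e+1$ of $x_i$ is $\varepsilon_j$ whenever $i\in B_j$.

Let $Z_s^B$ be the part of $Z_s$ formed by the words with letter set $B$. We claim that $Z_s^B=W_{B,|s|}$ if $s\sqsubseteq x_i$ for all $i\in B$, and $Z_s^B=0$ otherwise. For $|B|=1$, this is immediate from (1). For larger $B$, expand each commutator in (1) by multilinearity and use induction on $|B|$. A term survives only if $t\varepsilon_j\sqsubseteq x_i$ for all $j$ and all $i\in B_j$. For each length $e=|t|$, at most one $t\sqsupseteq s$ qualifies. It exists exactly if $s$ is a common prefix of these strings and $\theta(x)=1$. This gives (2).

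Again by induction, $W_{B,d}$ is a sum of $O(\ell^{|B|-1})$ terms $c\,\chi(x)\langle T\rangle$, where $T$ is a bracket on $B$ and $\chi$ is a $T$-test. Indeed, we put $\delta(u)=e$ for all new nodes $u$ of $M$, and the condition at the root of $M$ implies those at its other nodes. The number of terms is $O(\ell\cdot\ell^{|B|-m})$ with $m\ge2$. The list of terms does not depend on $x$.

Finally, $\mathsf{ord}(x)$ is the part of $g_s=\exp Z_s$ that uses all letters, where $s$ is empty. Hence

$$\mathsf{ord}(x)=\sum_{m=1}^k\frac1{m!}\sum_{(B_1,\dots,B_m)}W_{B_1,0}\cdots W_{B_m,0},$$

where the inner sum ranges over ordered partitions of $[k]$. Multiplying out proves the lemma. ∎

**Theorem 13 (Theorem 3 in full).** *Let $f$ be a statistic whose patterns have length at most $K$.*

1. *For $(X,Y)\in\mathsf{supp}(f)$, an instance of $\#\mathsf{Join}(X,Y)$ of size $n$ reduces to $O(1)$ evaluations of $f$ on $O(n)$ points.*
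2. *Evaluating $f$ on $n$ points reduces to $O(\log^{2K-2}n)$ instances of size $O(n)$ of problems $\#\mathsf{Join}(X,Y)$ with $(X,Y)\in\mathsf{supp}(f)$.*

*Both reductions take time $\tilde O(n)$.*

*Proof.* The first item follows from Lemmas 8 and 11. For the second, it suffices by Lemma 8 to compute $C_k(P_1,\dots,P_k)$. Replace all coordinates by their ranks, written with $\ell=O(\log n)$ bits. A tuple $p$ with coordinates $x$ and $y$ contributes $\lambda(\mathsf{ord}(x),\mathsf{ord}(y))$. By Lemma 12 and bilinearity,

$$C_k=\sum_{(c,X,\chi)}\ \sum_{(c',Y,\chi')}cc'\,\lambda(X,Y)\cdot\#\{p:\chi(x)=\chi'(y)=1\}.$$

Only pairs in the support contribute. The last factor is the answer to an instance of $\#\mathsf{Join}(X,Y)$. Its list $R_i$ has one entry for each point of $P_i$ with the prescribed bits, and this entry assigns to a node $u$ the first $\delta(u)$ bits of the relevant coordinate. ∎

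## 4 The complexity of fixed statistics

The *Gaifman graph* $\Gamma(X,Y)$ has the nodes of $X$ and $Y$ as vertices, with distinct nodes $u,v$ adjacent if $L(u)\cap L(v)\ne\emptyset$. We call $(X,Y)$ *cyclic* if this graph has a *hole*, that is, an induced cycle of length at least four. A set $U$ of nodes has *depth at most $d$* if every letter lies below at most $d$ nodes of $U$.

**Lemma 14.** *Let $U$ have depth at most $d$, let $\Gamma=\Gamma(X,Y)[U]$, and let $G$ be a $\Gamma$-colored graph with $N$ vertices. Then $\#\mathsf{cp}\text{-}\mathsf{Hom}(\Gamma\to G)$ is the answer to an instance of $\#\mathsf{Join}(X,Y)$ of size $O(N^d)$. If $d\le2$, the size is $O(N+|E(G)|)$. The instance can be built in time near-linear in these bounds and the size of $G$.*

*Proof.* The set $U_i=\{u\in U:i\in L(u)\}$ is a clique of $\Gamma$. Let $R_i$ list each color-prescribed homomorphism from this clique to $G$ once, with the value $0$ on nodes outside $U$. Every vertex and edge of $\Gamma$ lies in some $U_i$, so the solutions correspond to the color-prescribed homomorphisms from $\Gamma$. If $d\le2$, each list enumerates edges, vertices, or the empty map. ∎

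**Lemma 15.** *Every hole alternates between nodes of $X$ and nodes of $Y$, and its nodes from the same forest have disjoint letter sets.*

*Proof.* Suppose that two adjacent nodes $u,u'$ of the hole belong to the same forest. Their letter sets are nested, say $L(u')\subseteq L(u)$. The other neighbor of $u'$ on the hole is then adjacent to $u$, which gives a chord. ∎

### 4.1 Statistics That Are Near-linear

**Lemma 16.** *If $(X,Y)$ is not cyclic, then $\#\mathsf{Join}(X,Y)$ is solvable in time $\tilde O(n)$. Hence $f$ is computable in time $\tilde O(n)$ if its support has no cyclic pair.*

*Proof.* A clique of $\Gamma(X,Y)$ consists of a chain of nodes of $X$ and a chain of nodes of $Y$. The lowest nodes of the nonempty chains have a common letter, and this letter lies below the entire clique. So every clique is contained in the node set of one list.

A hypergraph with this property and a chordal Gaifman graph has a join tree [4]. This is a tree on $[k]$ in which every set $L(u)$ is connected. We process it from the leaves upward. The weight of an entry is the product, over the child lists, of the total weight of the entries that agree with it. Sorting finds these totals, and the weights at the root sum to the answer. The claim on $f$ follows from Theorem 13. ∎

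### 4.2 Statistics That Are as Hard as Counting Cycles

**Lemma 17.** *If $\mathsf{supp}(f)$ contains a cyclic pair, then the second case of Theorem 4 holds.*

*Proof.* Let $U$ be a hole of length $r$. It has depth at most two because it contains no triangle. Let $G_0$ be a graph with $m$ edges, no isolated vertices, and adjacency matrix $A$. For $j\in\{3,4\}$, arrange $r$ copies of $V(G_0)$ cyclically. Join $j$ consecutive pairs of copies according to $A$, and join the other pairs by identity matchings.

The resulting graph has size $O(m)$ and admits $\operatorname{tr}A^j$ color-prescribed homomorphisms from the hole. Lemma 14 and Theorem 13 compute this number from $f$. Finally, $\operatorname{tr}A^3$ is six times the number of triangles, and $\operatorname{tr}A^4-2\sum_v\deg(v)^2+2m$ is eight times the number of 4-cycles. ∎

### 4.3 Single Patterns

Let $f=\#\pi$, and name the points of $\pi$ by the letters in $[k]$. A pair $(X,Y)$ is *drawn on $\pi$* if $X^\emptyset$ and $Y^\emptyset$ are the horizontal and vertical orders of $\pi$.

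Suppose that the layouts $X^\Phi,Y^\Psi$ also form the pattern $\pi$. Then some permutation $g$ of the letters transforms them into $X^\emptyset,Y^\emptyset$. We call $g$ a *relabeling*. Its fixed letters keep their positions in both layouts.

**Observation 18.** *Let $(X,Y)$ be drawn on $\pi$. Every relabeling preserves the letter set of each bracket in the sequences $X$ and $Y$. If the identity is the only relabeling, then $\lambda(X,Y)=1$.*

*Proof.* Each of these brackets occupies the same positions in all layouts. For the second claim, $\pi$ is the only pattern of length $k$ with a nonzero coefficient, and the identity relabeling forces $\Phi=\Psi=\emptyset$. ∎

Call a pattern *crossed* if some horizontal and some vertical line divide the plane into four open quadrants that each contain one of its points.

**Lemma 19.** *The support of $\#\pi$ contains a cyclic pair if and only if $\pi$ is crossed.*

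*Proof.* Let $\pi$ be crossed. There are disjoint $x$-intervals $I_1,I_2$ and disjoint $y$-intervals $J_1,J_2$ with all four sets $I_a\cap J_b$ nonempty. Choose them with $|I_1|+|I_2|$ minimal. The leftmost point $p_a$ of $I_a$ cannot be removed, so $I_a\cap J_b=\{p_a\}$ for some $b$.

Draw $(X,Y)$ on $\pi$ as follows. On each $I_a$, with points $i_1,\dots,i_m$ from left to right, use the bracket $[\dots[[i_1,i_2],i_3],\dots,i_m]$. On $J_1$ and $J_2$, use any brackets in vertical order. All other brackets are single letters.

Every relabeling fixes $p_1$ and $p_2$ by Observation 18. The only layout of the displayed bracket that begins with $i_1$ is the one without swaps. Hence $\Phi=\emptyset$, the relabeling is the identity, and $\lambda(X,Y)=1$. The roots over $I_1,J_1,I_2,J_2$ form a hole.

Conversely, let a cyclic pair lie in the support. Some pair of its layouts forms a pattern $\sigma$ with $\lambda_\sigma\ne0$, and $\sigma$ is a subpattern of $\pi$. By Lemma 15, the hole consists of disjoint $x$-intervals and disjoint $y$-intervals of $\sigma$. Let $I$ be the leftmost of the $x$-intervals, and let $J,J'$ be its neighbors on the hole. Each of $J,J'$ has a point in $I$ and a point to the right of $I$. A vertical line just after $I$ and a horizontal line between $J$ and $J'$ show that $\sigma$ is crossed. So $\pi$ is crossed as well. ∎

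*Proof of Theorem 4.* The support is computable, so Lemmas 16 and 17 give the dichotomy. By Lemma 19, it remains to list the patterns that are not crossed. These include all patterns of length at most three.

A pattern of length $k\ge4$ is not crossed exactly if, for every $2\le j\le k-2$, its first $j$ entries are all smaller or all larger than the remaining ones. Comparing the first entry with the last shows that the same alternative holds for every $j$. Only the orders within the first two and the last two entries remain free. ∎

### 4.4 Patterns of Length Five

Consider a cyclic pair on at most five letters. By Lemma 15, different edges of a hole are witnessed by different letters, and the hole has even length. So it has length four. We may name four letters $a,b,c,d$ such that its two nodes in $X$ lie above $\{a,b\}$ and $\{c,d\}$, and its two nodes in $Y$ lie above $\{a,c\}$ and $\{b,d\}$. The fifth letter, if present, is $e$.

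*Proof of Theorem 5.* **The algorithm.** By Theorem 13 and Lemma 16, it suffices to treat the pairs just described. We allow weighted entries. If every node above a letter $i$ also lies above another letter $j$, we can *absorb* $i$: multiply the weight of each entry of $R_j$ by the total weight of the agreeing entries of $R_i$, and discard $R_i$.

We claim that, after at most one absorption, the letters can be placed on a circle such that the remaining letters of every node form an arc or the whole circle. If $e$ is absent or absorbed, the order $(a,b,d,c)$ works, since letter sets within one forest are nested or disjoint.

Otherwise, call a node *proper* if it does not lie above all five letters. If $e$ lies below no proper node in one of the forests, it can be absorbed. So we may assume that it lies below a proper node in both. After renaming, $\{a,b,e\}$ is then the letter set of a node of $X$, and $\{a,c,e\}$ is that of a node of $Y$. The other proper nodes have letter sets $\{c,d\}$, $\{b,d\}$, a pair $p\subset\{a,b,e\}$, and a pair $q\subset\{a,c,e\}$.

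The order $(b,e,a,c,d)$ works unless $p=\{a,b\}$ or $q=\{c,e\}$. The order $(b,a,e,c,d)$ works unless $p=\{b,e\}$ or $q=\{a,c\}$. If both fail, then $(p,q)$ is $(\{a,b\},\{a,c\})$ or $(\{b,e\},\{c,e\})$, and one of $a,e$ can be absorbed into the other. This proves the claim.

It now suffices to check agreement between neighbors on the circle. Regard each entry as a weighted edge from the values it shares with the previous list to the values it shares with the next one. We obtain a graph with four or five cyclically arranged layers and $O(n)$ edges, and we need the total weight of the cycles that go around once.

We use the degree splitting of Alon, Yuster, and Zwick [3]. For each of the $O(n^{2/3})$ vertices of degree above $n^{1/3}$, compute the weight of the cycles through it in time $O(n)$, and then delete it. In the remaining graph, enumerate the $O(n^{5/3})$ paths through the first three lists and those through the other lists. Sorting by endpoints combines them in time $\tilde O(n^{5/3})$.

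**The dimension.** We show that 18 linear conditions on $f$ force $\lambda(X,Y)=0$ for all cyclic pairs. Replace $[S,T]$ by $ST-TS$ at every node outside the four subtrees rooted at the hole. It then suffices to consider pairs in which each forest consists of its two subtrees and possibly the single letter $e$. Since $\lambda$ is invariant under renaming letters, we may assume that in both forests the subtree containing $a$ precedes the other subtree.

On four letters, this gives one condition, up to sign. On five letters, we use that the brackets on three letters span a space of dimension two, by the Jacobi identity.

- *The letter $e$ lies in one of the subtrees in both forests.* There are four choices of subtrees. Suppose that both contain $a$. The brackets on $\{a,b,e\}$ are spanned by $[[a,b],e]\pm[[e,b],a]$. One of these is symmetric and the other antisymmetric under exchanging $a$ and $e$. The same holds on $\{a,c,e\}$. By invariance, $\lambda$ vanishes on the two mixed combinations. This leaves $4\cdot2=8$ conditions.
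- *The letter $e$ lies in one of the subtrees in exactly one forest.* In the other forest, moving $e$ past a bracket $T$ changes the product by a term with the bracket $[e,T]$, which belongs to the previous case. So one position of $e$ suffices. Two forests, two subtrees, and two dimensions give $8$ conditions.
- *The letter $e$ is single in both forests.* By the same argument, one condition suffices.

In total, there are $1+8+8+1=18$ conditions. Lemma 16 thus applies to a subspace of dimension at least $120-18=102$. ∎

## 5 The complexity of patterns with large treewidth

Color an edge of $\mathsf{Inc}(\pi)$ *red* if its ends are horizontally consecutive, and *blue* otherwise. Each vertex has at most two edges of each color. A subgraph is *sparse* if it is subcubic, has no cycle of length at most eight, and its branch vertices have pairwise distance at least three in the subgraph.

### 5.1 From Sparse Subgraphs to the Support

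**Lemma 20.** *Let $H$ be a sparse subgraph of $\mathsf{Inc}(\pi)$ with $\mathsf{tw}(H)\ge3$ in which every monochromatic path contains at most $b$ branch vertices. Then there are a pair $(X,Y)\in\mathsf{supp}(\#\pi)$ and a node set $U$ of depth at most $4+2\lceil\log_2(b+2)\rceil$ such that*

$$\mathsf{tw}\big(\Gamma(X,Y)[U]\big)\ge\frac{\mathsf{tw}(H)-1}2.$$

*Proof.* Add the missing points of $\pi$ to $H$ as isolated vertices. The components of the red subgraph are $x$-intervals, which we call *columns*. The components of the blue subgraph are $y$-intervals, which we call *rows*.

A point is *mixed* if it has edges of both colors in $H$, and *plain* otherwise. A plain point forms a column or a row by itself. A mixed point in the interior of a column or row is a branch vertex. In particular, each column or row has at most $b+2$ mixed points.

*Segments.* Whenever two successive mixed points of a column have at least two plain points between them, cut the column once, between two of these plain points. Call the resulting intervals *segments*, and treat rows in the same way. Segments have three properties.

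1. If a column or row has several segments, then each of them contains a plain point and a mixed point. This holds by construction.
2. A segment has at most three mixed points, and they are within distance four along it. Indeed, its successive mixed points have distance at most two, so no two successive ones are both branch vertices. Only the two ends of the column or row can be mixed without being branch vertices.
3. A column segment and a row segment share at most one point. Two common points would be mixed. By the second property, they would be joined by a red and a blue path of length at most four each, so $H$ would have a cycle of length at most eight.

*The forests.* Divide each segment into intervals with exactly one mixed point each, called *pieces*. A segment without mixed points forms one piece. For each column, build a bracket in horizontal order in three steps. First choose any bracket on each piece. Then combine the at most three pieces of each segment. Finally combine the segments by a balanced binary tree.

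Let $X$ be the sequence of these brackets from left to right, and build $Y$ from the rows. Let $U$ consist of the nodes created in the last two steps. In each forest, a letter lies below at most $2+\lceil\log_2(b+2)\rceil$ of them.

*The coefficient.* The pair $(X,Y)$ is drawn on $\pi$. By Observation 18, every relabeling $g$ preserves all columns and rows, so it fixes every plain point. Segments are contiguous in every layout. If a column or row has several segments, then each contains a fixed letter by the first property. They therefore appear in their original order and occupy their original positions. Thus $g$ preserves every segment, and it is the identity by the third property. Hence $\lambda(X,Y)=1$.

*The treewidth.* Let $H'$ be the multigraph on the mixed points with one edge for each pair of successive mixed points of a column or row. The graph $H$ arises from $H'$ by subdividing edges and adding pendant paths and path components. As $\mathsf{tw}(H)\ge3$, we have $\mathsf{tw}(H')\ge\mathsf{tw}(H)$.

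Taking lowest common ancestors in the respective forest gives a bijection from $E(H')$ to $U$. The edges at a common vertex correspond to nodes above that letter, which form a clique. Take a tree decomposition of $\Gamma(X,Y)[U]$ of width $w$, and replace each node by the two ends of its edge. Apart from isolated vertices, this is a tree decomposition of $H'$ of width at most $2w+1$. ∎

### 5.2 Pattern Classes That Are #W[1]-equivalent

*Proof of Theorem 1.* Occurrences are homomorphisms between structures with two strict linear orders, so the problem is $\#\mathrm{W}[1]$-easy [18]. It remains to prove hardness when $\Pi$ has unbounded treewidth.

Let $W$ be any subcubic planar graph of treewidth at least three. Replace each edge $uv$ of $W$ by edges $us$ and $s'v$, with new vertices $s,s'$ that are joined by two internally disjoint paths of length nine. The result is subcubic and planar. By Theorem 7(1), a subdivision of it occurs in $\mathsf{Inc}(\pi)$ for some $\pi\in\Pi$.

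The three edges at $s$ do not all have the same color. So one of the two paths to $s'$ starts with a color different from that of the edge arriving from $u$. Keep this path and delete the other. We obtain a subdivision $H$ of $W$ in which every edge of $W$ has become a path of length at least nine that uses both colors. Hence $H$ is sparse, and each monochromatic path contains at most one branch vertex. Lemma 20 with $b=1$ gives a node set of depth at most eight that induces treewidth at least $(\mathsf{tw}(W)-1)/2$.

Let $\mathcal G$ be the class of all graphs $\Gamma(X,Y)[U]$ with $\pi\in\Pi$, $(X,Y)\in\mathsf{supp}(\#\pi)$, and $U$ of depth at most eight. This class is recursively enumerable. It has unbounded treewidth, since $W$ can be an arbitrarily large hexagonal grid. By Theorem 6(1), counting color-prescribed homomorphisms from $\mathcal G$ is $\#\mathrm{W}[1]$-hard.

Given $\Gamma\in\mathcal G$ and a $\Gamma$-colored graph with $N$ vertices, enumerate $\Pi$ until suitable $\pi,X,Y,U$ are found. The time for this depends only on $\Gamma$. Lemma 14 gives a join instance of size $O(N^8)$, and Theorem 13(1) solves it with an oracle for $\#\pi$. All constant factors depend computably on $\Gamma$, so this is a parameterized Turing reduction. ∎

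### 5.3 A Lower Bound for Every Pattern

Passing to a planar subgraph can reduce treewidth polynomially. To avoid this loss, we apply Theorem 7(2) repeatedly to graphs in which small balls have been contracted. We take this device from Korhonen [21].

**Lemma 21.** *If $\pi$ has sufficiently large treewidth $t$, then $\mathsf{Inc}(\pi)$ has a sparse subgraph of treewidth at least $t/(\log t)^{O(1)}$ with $t^{O(1)}$ branch vertices. The constants are absolute.*

*Proof.* The graph $\mathsf{Inc}(\pi)$ has maximum degree at most four. We can therefore partition its vertices into a constant number of classes such that any two vertices of one class have distance more than eight. Start with $H=\mathsf{Inc}(\pi)$, and perform the following round for each class.

For every vertex $v$ of the class that is still in $H$, contract the ball $B_v$ of radius four around $v$ in $H$. These balls are disjoint and connected, and each has at most 161 vertices. The resulting simple graph $Q$ thus satisfies $\mathsf{tw}(H)+1\le161(\mathsf{tw}(Q)+1)$. Let $Q'\subseteq Q$ be the subcubic subgraph given by Theorem 7(2).

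For each edge of $Q'$, keep one corresponding edge of $H$. In each ball, connect the ends of the at most three kept edges by a minimal tree. Replace $H$ by the resulting subgraph. It is subcubic and has $Q'$ as a minor. Each ball contains at most one of its branch vertices, and it has no more branch vertices than $Q'$.

Every round loses a factor $(\log t)^{O(1)}$ in treewidth, and the last round leaves $t^{O(1)}$ branch vertices. Suppose that two final branch vertices $v,v'$ have distance at most four. Later rounds only pass to subgraphs, so both were branch vertices in $B_v$ after the round for $v$. This is impossible, so branch vertices have distance at least five.

Finally, pass to a 2-connected block of maximum treewidth, which preserves the treewidth. For large $t$ this block is not a cycle. Each of its cycles then contains two branch vertices and has length at least ten. ∎

*Proof of Theorem 2.* Lemmas 21 and 20 give a pair in $\mathsf{supp}(\#\pi)$ and a node set of depth at most $d=O(\log t)$ that induces a graph $\Gamma$ of treewidth $w\ge t/(\log t)^{O(1)}$.

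Suppose that $\#\pi$ is computable in time $O(n^c)$ with $c\ge1$. By Lemma 14 and Theorem 13(1), we can count color-prescribed homomorphisms from $\Gamma$ to graphs with $N$ vertices in time $O(N^{2dc})$. Theorem 6(2) implies

$$c>\frac{\alpha w}{2d\log w}\ge\frac t{(\log t)^C}$$

for a suitable absolute constant $C$ and all sufficiently large $t$. The right-hand side exceeds one for large $t$, so assuming $c\ge1$ loses nothing. ∎

## 6 Conclusions

Treewidth determines which sets of permutation patterns can be counted efficiently. Under ETH, it also determines the exponent of each pattern up to a polylogarithmic factor. For a fixed linear combination, the exponent is exactly the largest exponent of a join query in its support.

Our proof of Theorem 2 loses a large power of $\log t$, mostly in Lemma 21.

> *Does every pattern of treewidth $t$ require the exponent $\Omega(t/\log t)$ under ETH?*

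We have also not obtained a parameterized dichotomy for infinite families of linear combinations. Their join queries have unbounded arity, and the treewidth of the Gaifman graph is not the right measure for them. For instance, if the nodes of each forest form a chain, then the Gaifman graph has a large clique but no hole, so the query is easy.

> *Is every recursively enumerable family of statistics either fixed-parameter tractable or $\#\mathrm{W}[1]$-equivalent?*
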